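\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The extension criterion for GKM graphs]{A short proof of the extension criterion for GKM graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuroki's theorem that an $(m,n)$-type GKM graph $(\Gamma,\alpha,\nabla)$ has an extension of type $(m,\ell)$, where $\ell\ge n$, exactly when its group of axial functions has rank at least $\ell$.
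To this end, we take the congruence relations as a presentation of an abelian group $\W$ generated by the oriented edges.
The group of axial functions is the dual of $\W$, the function $\alpha$ is a surjection $\W\to\Z^{n}$, and an extension is a factorization of it through a surjection $\W\to\Z^{\ell}$.
The theorem then follows by comparing ranks.
As an application, we recover in a few lines the maximality of the standard torus action on the Grassmannian $G_{2}(\C^{n+2})$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:1}

For many torus actions, the orbits of dimension at most one fit together into finitely many $2$-spheres which meet at the fixed points, and so can be recorded by a graph.
Such actions are named after Goresky, Kottwitz and MacPherson \cite{GKM}.
Guillemin and Zara \cite{GuZa} axiomatized the resulting graphs, labelled by the weights of the action, and thereby turned a number of geometric questions into combinatorial ones.
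This note concerns one of these questions, namely whether the acting torus can be enlarged.

An almost complex GKM manifold of dimension $2m$ with an effective $T^{n}$-action gives an $m$-valent graph $\Gamma$, a labelling $\alpha$ of its oriented edges by elements of $H^{2}(BT^{n})\simeq\Z^{n}$, and a connection $\nabla$.
The triple $(\Gamma,\alpha,\nabla)$ is an {\it $(m,n)$-type GKM graph}.
Enlarging $T^{n}$ to $T^{\ell}$ lifts the labels to $\Z^{\ell}$, and such a lift is called an {\it extension} (see Section~\ref{sect:2} for the definitions).
One is thus led to the following problem.

\begin{problem}
For which $\ell\ge n$ does a given $(m,n)$-type GKM graph have an extension of type $(m,\ell)$?
\end{problem}

Kuroki solved it by means of a free abelian group $\A(\Gamma,\alpha,\nabla)$, the {\it group of axial functions}.
Our purpose is to give a simpler proof of his result:

\begin{theorem}[{Kuroki \cite[Theorems 1.2 and 3.1]{Ku}}]
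\label{main:1}
For an $(m,n)$-type GKM graph $(\Gamma,\alpha,\nabla)$ and an integer $\ell\ge n$, an extension of type $(m,\ell)$ exists if and only if $\ell\le\rk\A(\Gamma,\alpha,\nabla)$.
\end{theorem}

We use the abelian group $\W$ which has the oriented edges as generators and the congruence relations as relations.
It has the same rank as $\A(\Gamma,\alpha,\nabla)$, and the whole proof is summarized by one chain of surjections
\[
\Z^{m}\twoheadrightarrow\W\twoheadrightarrow\Z^{\ell}\twoheadrightarrow\Z^{n}.
\]
The first arrow says that the edges at one vertex generate $\W$, the composite of the other two is $\alpha$, and an extension is a way of inserting the term $\Z^{\ell}$.
The only outside input is the basic structure theory of finitely generated abelian groups.

\begin{remark}
\label{rem:earlier}
As reported in \cite{Ku}, an obstruction for the case $\ell=n+1$ had been found by Takuma.
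Goertsches and Wiemeler \cite[Section 4]{GW} construct rational extensions from the weights at a single vertex.
The work closest to ours is that of Goertsches and Solomadin \cite[Section 4]{GS}, who give a second, index-free proof of the criterion, valid also for unsigned graphs.
They regard the components of an axial function as elements of the group $L(\Gamma)$ of integer functions on the edges which satisfy the congruence relations.
Maximal extensions are studied further by Konstantis, Sabatini and Zoller \cite{KSZ}.

Three observations used below come from this literature: the description by functions on the edges \cite[Definition 4.1]{GS}, the invariance of the congruence coefficients under extension \cite[Proposition 2.5]{Ku}, and propagation along paths \cite[Lemma 3.2]{Ku}.
Each is proved where it is needed.
Our contribution is to replace the group of solutions by the group which the equations present.
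This is a standard device in algebra, but we are not aware of an earlier use for this problem.
Remark~\ref{rem:compare} describes the steps which it removes.
\end{remark}

Section~\ref{sect:2} contains the definitions and two immediate properties of $\W$.
Theorem~\ref{main:1} is proved in Section~\ref{sect:3}.
Section~\ref{sect:4}, on which the proof does not depend, applies $\W$ to torus actions.

\section{GKM graph and its universal weight group}
\label{sect:2}

In this section, we fix the definitions, which are those of \cite{GuZa, Ku}, and introduce $\W$.

\subsection{GKM graphs and extensions}

Let $\Gamma$ be a finite connected graph without loops, and let $E$ be its set of oriented edges.
An edge $e$ runs from $i(e)$ to $t(e)$, and $\overline{e}$ is its reverse.
We assume that $E_{p}=\{e\in E\mid i(e)=p\}$ has $m$ elements for every vertex $p$.
A {\it connection} $\nabla$ is a family of bijections $\nabla_{e}:E_{i(e)}\to E_{t(e)}$ with $\nabla_{\overline{e}}=\nabla_{e}^{-1}$ and $\nabla_{e}e=\overline{e}$.

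\begin{definition}[$(m,n)$-type GKM graph]
Let $1\le n\le m$ and $\alpha:E\to\Z^{n}$.
We call $(\Gamma,\alpha,\nabla)$ an {\it $(m,n)$-type GKM graph}, with {\it axial function} $\alpha$, if the following hold for every vertex $p$ and all $e,e'\in E_{p}$:
\begin{description}
\item[(A1)] $\alpha(\overline{e})=-\alpha(e)$;
\item[(A2)] $\alpha(e)$ and $\alpha(e')$ are linearly independent when $e\ne e'$;
\item[(A3)] $\alpha(\nabla_{e}e')-\alpha(e')=c_{e}(e')\alpha(e)$ for some $c_{e}(e')\in\Z$ (the {\it congruence relation});
\item[(A4)] $\alpha(E_{p})$ generates the group $\Z^{n}$ ({\it effectiveness}).
\end{description}
\end{definition}

No label is zero, by (A2) if $m\ge 2$ and by (A4) if $m=1$.
Hence the {\it congruence coefficients} $c_{e}(e')$ are unique, and (A1) gives $c_{e}(e)=-2$.

An $(m,\ell)$-type GKM graph $(\Gamma,\widetilde{\alpha},\nabla)$ is an {\it extension} of $(\Gamma,\alpha,\nabla)$ if $\alpha=\pi\circ\widetilde{\alpha}$ for some surjective homomorphism $\pi:\Z^{\ell}\to\Z^{n}$.
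The trivial case $\ell=n$ is allowed.

\subsection{The group of axial functions}

Let $\Z E_{p}$ be the free abelian group on $E_{p}$, and write $x_{e}$ for the coefficient of $e$ in $x\in\Z E_{p}$.
Let $N_{e}:\Z E_{i(e)}\to\Z E_{t(e)}$ be the linear extension of $\nabla_{e}$, and put $c(e)=\sum_{e'\in E_{i(e)}}c_{e}(e')e'$.

\begin{definition}[{Group of axial functions \cite[Definition 2.8]{Ku}}]
The group $\A=\A(\Gamma,\alpha,\nabla)$ consists of those $f=(f(p))_{p}\in\bigoplus_{p}\Z E_{p}$ for which
\begin{equation}
\label{eq:A}
N_{e}(f(p))-f(q)=f(q)_{\overline{e}}\,c(\overline{e})
\end{equation}
whenever $e$ is an edge from $p$ to $q$.
\end{definition}

\subsection{The universal weight group}

We now impose (A3) on formal symbols.

\begin{definition}[Universal weight group]
Let $\W$ be the abelian group with generators $[e]$, for $e\in E$, and relations
\begin{equation}
\label{eq:W}
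[\nabla_{e}e']-[e']=c_{e}(e')[e]\qquad(e\in E,\ e'\in E_{i(e)}).
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:W}
The group $\W$ has the following properties:
\begin{enumerate}
\item[(i)] $\A\simeq\Hom(\W,\Z)$, and hence $\rk\A=\rk\W$;
\item[(ii)] for every vertex $p$, the $m$ elements $[e]$ with $e\in E_{p}$ generate $\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An element $f\in\bigoplus_{p}\Z E_{p}$ is a choice of one integer $f_{e}=f(i(e))_{e}$ for each $e\in E$.
In equation \eqref{eq:A} for the edge $\overline{e}$, the coefficient of $e'\in E_{i(e)}$ reads $f_{\nabla_{e}e'}-f_{e'}=c_{e}(e')f_{e}$.
So $f\in\A$ if and only if $[e]\mapsto f_{e}$ respects the relations \eqref{eq:W}.

(ii) Since $\nabla_{e}$ is onto, \eqref{eq:W} expresses every generator at $t(e)$ as an integer combination of generators at $i(e)$.
The claim follows because every vertex can be reached from $p$ by a path.
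\end{proof}

\begin{example}
\label{ex:S6}
The GKM graph of $S^{6}=G_{2}/SU(3)$ has two vertices, and three edges $e_{1},e_{2},e_{3}$ from the first to the second, with labels $(1,0)$, $(0,1)$, $(-1,-1)$.
For $\{i,j,k\}=\{1,2,3\}$, condition (A3) forces $\nabla_{e_{i}}e_{j}=\overline{e_{k}}$ and $c_{e_{i}}(e_{j})=1$.
The relations \eqref{eq:W} reduce to $[\overline{e_{i}}]=-[e_{i}]$ and $[e_{1}]+[e_{2}]+[e_{3}]=0$, so $\W\simeq\Z^{2}$.
\end{example}

\section{Main theorem}
\label{sect:3}

We prove Theorem~\ref{main:1} in the following more complete form.

\begin{theorem}
\label{thm-main}
Let $(\Gamma,\alpha,\nabla)$ be a GKM graph of type $(m,n)$, and put $r=\rk\A(\Gamma,\alpha,\nabla)$.
Then $n\le r\le m$, and for each $\ell\ge n$ the following are equivalent:
\begin{enumerate}
\item $(\Gamma,\alpha,\nabla)$ has an extension of type $(m,\ell)$;
\item $\ell\le r$.
\end{enumerate}
Moreover, there is an extension of type $(m,r)$ which extends every extension of $(\Gamma,\alpha,\nabla)$.
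\end{theorem}

By (A3) and (A4), the rule $[e]\mapsto\alpha(e)$ defines a surjective homomorphism
\[
\varphi:\W\to\Z^{n}.
\]
Together with Lemma~\ref{lem:W}, this gives $n\le\rk\W=r\le m$.

\subsection{Proof of $(1)\Rightarrow(2)$}
\label{sect:3.1}

Let $(\Gamma,\widetilde{\alpha},\nabla)$ be an extension of type $(m,\ell)$.
Applying $\pi$ to its congruence relations shows that its congruence coefficients are those of $\alpha$, since the latter are unique.
Thus $[e]\mapsto\widetilde{\alpha}(e)$ defines a homomorphism $\W\to\Z^{\ell}$.
It is onto by (A4), so $\ell\le r$.

\subsection{Proof of $(2)\Rightarrow(1)$}
\label{sect:3.2}

As $\Z^{n}$ is free, $\varphi$ splits.
Its kernel is finitely generated of rank $r-n\ge\ell-n$, and therefore maps onto $\Z^{\ell-n}$.
We obtain a surjection
\[
\psi:\W\simeq\Z^{n}\oplus\ker\varphi\longrightarrow\Z^{n}\oplus\Z^{\ell-n}=\Z^{\ell}
\]
with $\pi\circ\psi=\varphi$, where $\pi$ is the projection to the first summand.
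Put $\widetilde{\alpha}(e)=\psi([e])$, so that $\pi\circ\widetilde{\alpha}=\alpha$.
Then $\widetilde{\alpha}$ satisfies (A3) by \eqref{eq:W}, and (A1) is the case $e'=e$ because $c_{e}(e)=-2$.
It satisfies (A2) because vectors with independent images under $\pi$ are independent.
It satisfies (A4) by Lemma~\ref{lem:W}(ii), because $\psi$ is onto.
Hence $(\Gamma,\widetilde{\alpha},\nabla)$ is an extension of type $(m,\ell)$.

For the last assertion, take $\ell=r$.
Then $\ker\psi$ is finite, so every surjection from $\W$ to a free abelian group factors through $\psi$.
By Section~\ref{sect:3.1}, every extension is given by such a surjection.
This completes the proof of Theorem~\ref{thm-main}. \qed

\begin{remark}
\label{rem:compare}
In \cite{Ku} and \cite{GS}, an axial function is handled as a tuple $(f_{1},\ldots,f_{\ell})$ of integer solutions of the congruence relations.
One then has to determine which tuples satisfy (A4).
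Linear independence, which is what the arXiv version of \cite[Lemma 3.4]{Ku} invokes, is not enough over $\Z$: replacing $f_{\ell}$ by $2f_{\ell}$ preserves independence but makes the last coordinate of every label even.
The answer is given by \cite[Lemma 4.2]{GS}.
The tuple is independent if and only if the labels generate a subgroup of finite index, and, by a rational change of basis in each direction, it is a primitive set in $L(\Gamma)$ if and only if they generate the whole lattice.

The proof above needs neither equivalence, since on $\W$ effectiveness is just surjectivity.
It also dispenses with the lemmas on reversing an edge \cite[Lemmas 2.6 and 2.12]{Ku}.
Finally, the single observation in Lemma~\ref{lem:W}(ii) gives both the bound $r\le m$ and effectiveness at every vertex.
\end{remark}

\begin{remark}
The argument also covers the effective unsigned graphs of \cite{GS}, whose labels lie in $\Z^{n}/\{\pm1\}$.
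Choose a lift $\alpha:E\to\Z^{n}$ satisfying (A1).
For $e'\ne e$, the term $\alpha(e')$ in (A3) now carries a sign, and we give $[e']$ the same sign in \eqref{eq:W}.
Then $\Hom(\W,\Z)$ is $L(\Gamma)$ by definition.
An extension has a unique lift $\widetilde{\alpha}$ with $\pi\circ\widetilde{\alpha}=\alpha$.
This lift satisfies (A1), and by (A2) it has the same signs and coefficients as $\alpha$.
The rest of the proof is unchanged, with $r=\rk L(\Gamma)$.
\end{remark}

\section{Applications to geometry}
\label{sect:4}

To bound the dimension of a torus, it now suffices to find a small set of generators of $\W$.
We illustrate this with the applications given in \cite{Ku}.

\subsection{Enlarging the torus}

Here a {\it GKM manifold} $(M^{2m},T^{n})$ is a closed connected almost complex manifold with an effective $T^{n}$-action preserving the structure, such that the fixed point set is finite and non-empty, and the orbits of dimension at most one form a connected finite union of invariant $2$-spheres.
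The fixed points and the spheres form a graph $\Gamma_{M}$, and the tangential weights label it by a function $\alpha_{M}$.
We use the standard fact \cite{GuZa} that $(\Gamma_{M},\alpha_{M},\nabla)$ is an $(m,n)$-type GKM graph for at least one connection $\nabla$.
We call such a connection {\it compatible}.

\begin{corollary}[{cf.\ \cite[Corollary 1.3]{Ku}}]
\label{cor:geom}
Suppose that the action on a GKM manifold $(M^{2m},T^{n})$ extends to an effective action of $T^{\ell}\supset T^{n}$ preserving the almost complex structure.
Then $\ell\le\rk\A(\Gamma_{M},\alpha_{M},\nabla)$ for some compatible connection $\nabla$.
\end{corollary}

\begin{proof}
The group $T^{\ell}$ is connected and commutes with $T^{n}$.
So it fixes each $T^{n}$-fixed point and preserves each of the spheres, on which its orbits have dimension at most one.
Outside the spheres, the $T^{n}$-orbits already have dimension at least two.
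Thus $(M,T^{\ell})$ is a GKM manifold with the same graph, and its weights restrict to $\alpha_{M}$.
A connection compatible with the $T^{\ell}$-weights is therefore compatible with $\alpha_{M}$, and Theorem~\ref{thm-main} applies.
\end{proof}

For instance, by Example~\ref{ex:S6}, the $T^{2}$-action on $G_{2}/SU(3)$ cannot be enlarged in this way.

\subsection{The complex Grassmannian $G_{2}(\C^{n+2})$}

Let $T^{n+1}$ act on $G_{2}(\C^{n+2})$ through the first $n+1$ coordinates.
Let $a_{1},\ldots,a_{n+1}$ be the standard basis of $\Z^{n+1}$, and put $a_{n+2}=0$.
The vertices of the GKM graph are the two-element subsets of $\{1,\ldots,n+2\}$.
For distinct $i,j,k$ there is an edge $e^{i}_{jk}$ from $\{i,j\}$ to $\{i,k\}$, with label $a_{k}-a_{j}$ (see \cite[Section 5.1]{Ku}).

The labels at $\{i,k\}$ are distinct modulo $a_{k}-a_{j}$, so there is only one compatible connection.
Along $e^{i}_{jk}$ it sends $e^{j}_{il}$ to $e^{k}_{il}$ for $l\notin\{i,j,k\}$, and $e^{j}_{ik}$ to $e^{k}_{ij}$.
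The corresponding relations in $\W$ are
\[
[e^{k}_{il}]=[e^{j}_{il}],\qquad [e^{k}_{ij}]=[e^{j}_{ik}]-[e^{i}_{jk}].
\]
By the first, $x_{ij}=[e^{k}_{ij}]$ does not depend on $k$.
The second becomes $x_{ij}=x_{ik}-x_{jk}$, and we also have $x_{ji}=-x_{ij}$.
Hence the $n+1$ elements $x_{i,n+2}$ generate $\W$.
Since $\W$ maps onto $\Z^{n+1}$, we conclude that $\A\simeq\Z^{n+1}$, which is \cite[Theorem 5.4]{Ku}.
By Corollary~\ref{cor:geom}, the action extends to no effective action of a larger torus preserving the complex structure.

\begin{thebibliography}{9}

\bibitem{GS}
O.~Goertsches and G.~Solomadin,
{\it Extensions of realizable Hamiltonian and complexity one GKM$_4$ graphs},
arXiv:2509.00392.

\bibitem{GW}
O.~Goertsches and M.~Wiemeler,
{\it Non-negatively curved GKM orbifolds},
arXiv:1802.05871.

\bibitem{GKM}
M.~Goresky, R.~Kottwitz and R.~MacPherson,
{\it Equivariant cohomology, Koszul duality, and the localization theorem},
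Invent. Math. {\bf 131} (1998), 25--83.

\bibitem{GuZa}
V.~Guillemin and C.~Zara,
{\it 1-skeleta, Betti numbers, and equivariant cohomology},
Duke Math. J. {\bf 107} (2001), 283--349.

\bibitem{KSZ}
P.~Konstantis, S.~Sabatini and L.~Zoller,
{\it Finiteness and boundedness of positive monotone Hamiltonian GKM$_3$ spaces},
arXiv:2606.28768.

\bibitem{Ku}
S.~Kuroki,
{\it Upper bounds for the dimension of tori acting on GKM manifolds},
J. Math. Soc. Japan {\bf 71} (2019), 483--513; arXiv:1510.07216 (whose numbering we follow).

\end{thebibliography}

\end{document}
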